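\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Torsion and the higher coefficients]{Torsion and the Higher Coefficients in the Semi-Classical Expansion of Toeplitz Operators}
\author{Claude}
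\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the diagonal expansion of $\chi(k^{-1}T_P)$, where $T_P$ is a first order Toeplitz operator with positive symbol on a compact embeddable strictly pseudoconvex CR manifold of dimension $2n+1$. We compute the second and third coefficients for every $P$ and every volume form, with no assumption on the pseudohermitian torsion. All the coefficients are universal polynomials in curvature and torsion, and for the Reeb operator we find their linear parts explicitly. We deduce that the $j$-th coefficient integrates to the Riemann--Roch expression on every such manifold if and only if $j\in\{0,1,n+1\}$ or $(n,j)=(3,2)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

Consider a first order Toeplitz operator $T_P=\Pi P\Pi$ with positive symbol on a compact embeddable strictly pseudoconvex CR manifold $X$. Herrmann, Hsiao, Marinescu and Shen \cite{HHMS} proved that, for $\chi\in\cC^\infty_c(\R_+)$, the kernel of $\chi_k(T_P):=\chi(k^{-1}T_P)$ can be expanded completely in powers of $k$. On the circle bundle of a positive line bundle this amounts to the Bergman kernel expansion, whose first coefficients are known from \cite{Lu,W,MM}. Chang, Herrmann and Hsiao \cite{CHH} computed the second coefficient when $P=-i\T$ for a Reeb vector field $\T$ that preserves the volume form, and they suggested reading the result as a local index theorem. Their formula has the same shape as in K\"ahler geometry and does not involve the torsion.

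Since then, Hsiao and Shabtai \cite{HSb} have found the second coefficient of the kernel of $T_P$ itself, extending the result of \cite{HSh} on the Szeg\H{o} kernel. Palmieri and Shen \cite{PS} have shown that on a Sasakian manifold, where the torsion vanishes, all the coefficients for $P=-i\T$ are those of the transverse K\"ahler metric. Here the torsion, the operator and the volume form are arbitrary. We compute the second and third coefficients, find the leading terms of all the others for the Reeb operator, and decide for which coefficients a Riemann--Roch formula survives.

Let us fix the setting; the conventions are collected in Section~\ref{s:prelim}. Let $X$ be as above, connected and of dimension $2n+1\geq3$. Let $dV$ be any volume form, and let $\Pi$ be the orthogonal projection of $L^2(X,dV)$ onto the space $\mathcal H$ of CR functions. Let $P$ be a formally self-adjoint classical pseudodifferential operator of order one whose principal symbol $\sigma(P)$ is positive on the contact forms with positive Levi form. Exactly one of these forms, $\xi$, satisfies $\sigma(P)(\xi)=1$. We write $\T$ for its Reeb vector field and put
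\[
dV_\xi=\frac{2^{-n}}{n!}\,\xi\wedge(d\xi)^n,\qquad dV=e^{-\phi}\,dV_\xi .
\]

\begin{theorem}[\cite{HHMS,CHH}]\label{t:known}
There are real functions $a_j\in\cC^\infty(X)$, with $a_0=1$, such that for every $\chi\in\cC^\infty_c(\R_+)$
\begin{equation}\label{e:exp}
\chi_k(T_P)(x,x)\sim\frac{e^{\phi(x)}}{2\pi^{n+1}}\sum_{j=0}^{\infty}k^{n+1-j}a_j(x)\int\chi(t)t^{n-j}dt\quad\text{in }\cC^\infty(X).
\end{equation}
\end{theorem}

Our $a_j$ differ from those of \cite{CHH} by the factor in front of the sum. To describe them, take a unitary frame $Z_\alpha$ of $T^{1,0}X$ with dual coframe $\theta^\alpha$. Let $p(\zeta)$ be the value of $\sigma(P)$ at $\xi+\zeta_\alpha\theta^\alpha+\bar\zeta_\alpha\theta^{\bar\alpha}$, and define
\begin{equation}\label{e:v}
\begin{gathered}
U=\frac{\partial p}{\partial\zeta_\alpha}(0)Z_\alpha,\qquad
v=\sigma_{\rm sub}(P)(\xi)+\frac12\frac{\partial^2p}{\partial\zeta_\alpha\partial\bar\zeta_\alpha}(0)-\Im\dv U,\\
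D=-i\big(\T+\tfrac12\dv\T\big)+v .
\end{gathered}
\end{equation}
The divergence and the subprincipal symbol are taken with respect to $dV$. Lemma~\ref{l:normal} shows that
\begin{equation}\label{e:normal}
T_P\sim\Pi\big(D+v_1D^{-1}+v_2D^{-2}+\cdots\big)\Pi
\end{equation}
with $v_l\in\cC^\infty(X)$ and $v_1$ real. If $P$ is the sum of $-i(\T+\frac12\dv\T)$ and a real function, then $P=D$ and all $v_l$ vanish.

Let $\Rm$, $\Ric=(R_{\alpha\bar\beta})$, $R$ and $A_{\alpha\beta}$ be the Tanaka--Webster curvature, Ricci curvature, scalar curvature and torsion of $\xi$. Let $\Delta_b\geq0$ be the sublaplacian. The functions $\phi$ and $v$ enter through the tensors
\begin{equation}\label{e:FB}
F_{\alpha\bar\beta}=\tfrac12(\phi_{\alpha\bar\beta}+\phi_{\bar\beta\alpha})-v\delta_{\alpha\beta},\qquad
B_{\bar\alpha}=\big(v+\tfrac i2\T\phi\big)_{\bar\alpha}-iA_{\bar\alpha\bar\beta}\phi_\beta .
\end{equation}
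We put
\begin{gather*}
F=F_{\alpha\bar\alpha},\qquad W=\Im A_{\alpha\beta,\bar\alpha\bar\beta},\qquad Y=\Re B_{\bar\alpha,\alpha},\\
Q=\tfrac1{24}\big(|\Rm|^2-4|\Ric|^2+3R^2\big)+\tfrac12\big(F^2-F_{\alpha\bar\beta}F_{\beta\bar\alpha}+RF-R_{\alpha\bar\beta}F_{\beta\bar\alpha}\big).
\end{gather*}

\begin{theorem}\label{t:low}
For every $P$ and $dV$ as above,
\begin{align}
a_1&=\tfrac12R+F=\tfrac12R-\tfrac12\Delta_b\phi-nv,\label{e:a1}\\
a_2&=Q-\tfrac16\Delta_bR-\tfrac14\Delta_bF-(n-2)\big(\tfrac13W+\tfrac12Y\big)-\frac{(n-1)(n-2)}{12}|A|^2-(n-1)v_1 .\label{e:a2}
\end{align}
\end{theorem}

The next result concerns all $j$. Give weight $2$ to $\Rm$, $A$ and $F_{\alpha\bar\beta}$, weight $3$ to $B$, and weight $2l+2$ to $v_l$. We call these tensors and their conjugates \emph{curvature tensors}. A horizontal covariant derivative adds $1$ to the weight, and $\nabla_\T$ adds $2$. An \emph{invariant} is a linear combination, with coefficients depending only on $n$, of complete contractions of products of curvature tensors and their covariant derivatives. It is \emph{nonlinear} if each product has at least two factors, and $\simeq$ denotes equality modulo nonlinear invariants. Define real polynomials $\mathsf P_j,\mathsf Q_j$ by
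\begin{equation}\label{e:PQ}
\prod_{l=1}^{j-1}\Big(\frac s2+i\Big(\frac n2-l\Big)t\Big)=\mathsf P_j(s,t)+it\,\mathsf Q_j(s,t).
\end{equation}

\begin{theorem}\label{t:all}
{\rm(i)} For every $P$ and $dV$, the coefficient $a_j$ is an invariant of weight $2j$. It is obtained from $a_0,\dots,a_{j-1}$ by the tensorial recursion \eqref{e:rec}.

{\rm(ii)} If $P=D$, then for every $j\geq1$
\begin{equation}\label{e:lin}
a_j\simeq\frac{(-1)^{j-1}}{j!}\Big[\mathsf P_j(\Delta_b,\T)\Big(\frac{j}{j+1}R+F\Big)+2\,\mathsf Q_j(\Delta_b,\T)\Big(\frac j{j+1}W+Y\Big)\Big].
\end{equation}
\end{theorem}

We turn to the index-theoretic reading, taking $dV=dV_\xi$ and $P=-i\T$. Let $\Omega$ be the Tanaka--Webster curvature form of $T^{1,0}X$, and let $\mathrm{Td}_j$ be the part of degree $j$ of $\det\big(x/(1-e^{-x})\big)$. Define functions $\td_j$ by
\[
\xi\wedge\mathrm{Td}_j(i\Omega)\wedge\frac{(d\xi)^{n-j}}{(n-j)!}=\td_j\;\xi\wedge\frac{(d\xi)^n}{n!}\quad(j\leq n),\qquad \td_j=0\quad(j>n).
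\]
On a circle bundle, the Riemann--Roch theorem says that for all $j$
\begin{equation}\label{e:RR}
\int_Xa_j\,dV_\xi=\int_X\td_j\,dV_\xi .
\end{equation}

\begin{theorem}\label{t:index}
Let $dV=dV_\xi$ and $P=-i\T$. The identity \eqref{e:RR} holds for all $(X,\xi)$ of dimension $2n+1$ if and only if $j\in\{0,1,n+1\}$ or $(n,j)=(3,2)$. Moreover:

{\rm(i)} $\displaystyle\int_X(a_2-\td_2)\,dV_\xi=-\frac{(n-1)(n-3)}{12}\int_X|A|^2dV_\xi$. Thus, for $n\neq1,3$, the identity \eqref{e:RR} with $j=2$ characterizes the Sasakian structures.

{\rm(ii)} If $j\geq3$ and $j\neq n+1$, no invariant $q$ built from the undifferentiated curvature and torsion satisfies $\int_Xa_j\,dV_\xi=\int_Xq\,dV_\xi$ for all $(X,\xi)$ of dimension $2n+1$.
\end{theorem}

\begin{remark}
(i) The main theorem of \cite{CHH} is \eqref{e:a1} for $P=-i\T$ and $\T\phi=0$. In the notation used there, $\phi=-2(n+1)f$.

(ii) For $n=1$, $P=-i\T$ and $\phi=0$, formula \eqref{e:a2} reads $a_2=-\frac16(\Delta_bR-2W)$. Up to normalization this is Hirachi's expression \cite{Hi} for the logarithmic term of the Szeg\H{o} kernel. On circle bundles, \eqref{e:lin} reduces to the leading term $\frac{j}{(j+1)!}(-\frac12\Delta_b)^{j-1}R$ of Lu and Tian \cite{LT}.

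(iii) In Theorem~\ref{t:index}, the case $j=1$ is due to \cite{CHH} and the case $j=n+1$ to Boutet de Monvel \cite{B}. For $j\geq n+2$, part (ii) shows that $\int_Xa_j\,dV_\xi$ need not vanish, although it does on Sasakian manifolds \cite{PS}.

(iv) For $j\geq3$ the recursion determines the nonlinear terms of $a_j$, but we do not give a closed expression for them.
\end{remark}

We take the existence of \eqref{e:exp} from \cite{HHMS} and make no further use of phase functions. The recursion comes from commuting $\chi_k(T_P)$ with a Toeplitz operator of order zero. The idea that such a trace property determines a density is familiar from deformation quantization; see \cite{Kar}. The linear terms come from an exact formula for $\T a_j$, together with the usual normal-ordered series for the vacuum projector in Fock space. Fixing universal constants by examples and by conformal variation is a classical method; see \cite{BO,Hi}.

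\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
Frames are unitary, all tensor indices are written as subscripts, and repeated indices are summed. Subscripts after a comma, or on a function, denote covariant derivatives, so that $u_{\alpha\bar\beta}=\nabla_{\bar\beta}\nabla_\alpha u$. We write $|A|^2=\sum|A_{\alpha\beta}|^2$, and likewise for other tensors. The Sobolev spaces are $H^s$, with norms $\|\cdot\|_s$. Finally, $\Sigma=\{t\xi(x):t>0,\ x\in X\}$.

\subsection{CR geometry}
We follow Lee \cite{Lee86,Lee88}. The structure equations are
\[
d\xi=i\theta^\alpha\wedge\theta^{\bar\alpha},\qquad
d\theta^\beta=\theta^\alpha\wedge\omega_\alpha{}^\beta+A_{\bar\beta\bar\alpha}\,\xi\wedge\theta^{\bar\alpha},\qquad
\Omega_\alpha{}^\beta=d\omega_\alpha{}^\beta-\omega_\alpha{}^\gamma\wedge\omega_\gamma{}^\beta .
\]
The $(1,1)$ part of $\Omega_\alpha{}^\beta$ is $R_{\alpha\bar\beta\gamma\bar\delta}\theta^\gamma\wedge\theta^{\bar\delta}$, and this tensor has the K\"ahler symmetries. The other horizontal components of $\Omega$ are linear in the torsion, and the remaining components are linear in its first derivatives. On functions we put
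\[
\Delta_bf=-f_{\alpha\bar\alpha}-f_{\bar\alpha\alpha},\qquad D_0=-i\T,\qquad \Box_0f=-f_{\bar\alpha\alpha}=\tfrac12(\Delta_b-nD_0)f .
\]

We regard $L^2(X,dV)$ as the space of sections, square integrable for $dV_\xi$, of the trivial line bundle $E$ with metric $\langle u,u'\rangle=u\overline{u'}e^{-\phi}$. The connection $\nabla=d-\partial_b\phi+(iv-\frac12\T\phi)\xi$ on $E$ is metric, its $(0,1)$ part is $\bar\partial_b$, and $-i\nabla_\T=D$. We couple it with the Tanaka--Webster connection and write $D=-i\nabla_\T$ on $E$-valued tensors as well. Then $D$ is formally self-adjoint, the adjoint of $\nabla_{\bar\alpha}$ is $-\nabla_\alpha$, and the Kohn Laplacian is $\Box=-\nabla_\alpha\nabla_{\bar\alpha}$.

Functions satisfy $f_{\alpha\bar\beta}-f_{\bar\beta\alpha}=i\delta_{\alpha\beta}\T f$ and $[\nabla_{\bar\alpha},\nabla_\T]f=A_{\bar\alpha\bar\beta}f_\beta$. On sections of $E$ this gives
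\begin{equation}\label{e:comm}
[\nabla_\alpha,\nabla_{\bar\beta}]=\delta_{\alpha\beta}D+F_{\alpha\bar\beta},\qquad[\nabla_\alpha,\nabla_\beta]=0,\qquad
[\nabla_{\bar\alpha},D]=-iA_{\bar\alpha\bar\beta}\nabla_\beta+B_{\bar\alpha}.
\end{equation}
So the tensors \eqref{e:FB} make up the curvature of $E$. On tensors, the components of $\Omega$ add terms of order zero to \eqref{e:comm}.

We need the following consequences of the Bianchi identities; see \cite[\S2]{Lee88} for those of $\Omega$. The tensor $A_{\alpha\beta,\gamma}$ is symmetric, and $B_{\bar\alpha,\bar\beta}\simeq B_{\bar\beta,\bar\alpha}$. The difference $R_{\alpha\bar\beta\gamma\bar\delta,\epsilon}-R_{\alpha\bar\beta\epsilon\bar\delta,\gamma}$ is linear in $\nabla A$, and $F_{\alpha\bar\beta,\gamma}-F_{\gamma\bar\beta,\alpha}$ is linear in $\bar B$. Also
\begin{equation}\label{e:bianchi}
iA_{\bar\alpha\bar\beta,\alpha\beta}=W+\tfrac i2\T R,\qquad B_{\bar\alpha,\alpha}=Y+\tfrac i2\T F .
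\end{equation}
Under the change $\xi\to e^{\epsilon\Upsilon}\xi$, the first variation of $A_{\alpha\beta}$ in a unitary frame is $i\Upsilon_{\alpha\beta}-\Upsilon A_{\alpha\beta}$. That of $\Rm$ is $-\Upsilon\Rm$ plus second derivatives of $\Upsilon$.

\begin{lemma}\label{l:linear}
{\rm(i)} Every invariant of positive weight that does not contain the $v_l$ is $\simeq p_1R+p_2W+p_3F+p_4Y$, where the $p_i$ are polynomials in $\Delta_b$ and $\T$.

{\rm(ii)} If such an expression equals a nonlinear invariant for all $(X,\xi,\phi,v)$, then all $p_i$ vanish. If it does so whenever $\phi=v=0$, then $p_1=p_2=0$.
\end{lemma}

\begin{proof}
(i) Modulo nonlinear terms, derivatives of a curvature tensor commute, except that $[\nabla_\alpha,\nabla_{\bar\beta}]\simeq-i\delta_{\alpha\beta}\nabla_\T$. By induction on the number of horizontal derivatives, we may assume that the derivatives contracted with indices of the tensor act first. The others combine into a polynomial in $\Box_0$ and $\T$. The Bianchi identities reduce the complete divergences of $\Rm$ and $\Ric$ to derivatives of $R$ and of the torsion. They reduce that of $F_{\alpha\bar\beta}$ to derivatives of $F$, $B$ and $\bar B$. Now use \eqref{e:bianchi}.

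(ii) Let $\psi,\Upsilon,\phi,v$ be real functions in $\cC^\infty_c(\C^n\times\R)$. Consider the hypersurface $\Im w=|z|^2+\epsilon\psi(z,s)$, where $s=\Re w$. Give it the contact form whose value on $\partial_s$ is $e^{\epsilon\Upsilon}$, and the data $\epsilon\phi,\epsilon v$. For small $\epsilon$, the Cayley transform places any bounded part of it in a compact strictly pseudoconvex hypersurface, so the assumed identity holds on it.

All curvature tensors vanish at $\epsilon=0$. Differentiating there gives
\[
p_1\dot R+p_2\dot W+p_3\dot F+p_4\dot Y=0
\]
on the Heisenberg group, where the dotted functions have compact support. Suppose that some $p_i\neq0$. Since $\T$ is injective on $\cC^\infty_c$, we may cancel a power of $\T$ and assume that some $p_i(\Delta_b,0)\neq0$.

Now choose data independent of $s$ near the origin, and switch them on one at a time. Near the origin:
\begin{itemize}
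\item $\phi$ gives $\dot F=-\frac12\Delta_b\phi$ and $\dot R=\dot W=\dot Y=0$, so $p_3(\Delta_b,0)=0$;
\item $v$ gives $\dot Y=-\frac12\Delta_bv$ and $\dot R=\dot W=0$, so $p_4(\Delta_b,0)=0$;
\item $\psi$ changes the potential of a Sasakian structure. Hence $\dot W=0$ and $\dot R$ is a nonzero multiple of $\Delta_b^2\psi$, so $p_1(\Delta_b,0)=0$;
\item $\Upsilon$ gives $\dot W=\frac14\Delta_b^2\Upsilon$, so $p_2(\Delta_b,0)=0$.
\end{itemize}
This is a contradiction. The last assertion follows in the same way, using only $\psi$ and $\Upsilon$.
\end{proof}

\subsection{Some standard facts in microlocal analysis}
We use the following results.

\begin{itemize}
\item[(F1)] \cite{BS,Hs} The projection $\Pi$ is bounded on every $H^s$, and its wave front relation lies in the diagonal of $\Sigma$. Moreover $I-\Pi=G\Box$, with $G$ bounded on every $H^s$.
\item[(F2)] \cite{BG} Toeplitz operators form a filtered algebra, with the multiplicative principal symbol $\sigma(\Pi L\Pi)=\sigma(L)|_\Sigma$. For an operator of order $m$, this symbol vanishes if and only if the operator has order $m-1$, and if and only if it maps $H^{m-1/2}$ to $L^2$. The commutator of operators of orders $m$ and $m'$ has order $m+m'-1$, and its symbol is $-i$ times the Poisson bracket on $\Sigma$. In particular $\sigma([T_P,\Pi g\Pi])=-i\T g$ for $g\in\cC^\infty(X)$.
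\item[(F3)] \cite{BG} The space $\mathcal H$ has an orthonormal basis of smooth eigenfunctions $u_a$ of $T_P$. The eigenvalues $\lambda_a$ tend to $+\infty$, and $O(k^{n+1})$ of them lie below $k$. Also $\|u_a\|_s\leq C_s(1+|\lambda_a|)^s$ for all $s\in\R$.
\end{itemize}
Changing finitely many eigenvalues, we obtain from $T_P$ a Toeplitz operator $\Lambda$ that is positive and invertible on $\mathcal H$. For large $k$ this does not affect $\chi_k(T_P)$.

In \cite{HHMS} the coefficient of $k^{n+1-j}$ is given as a linear functional of $\chi$. It has the form shown in \eqref{e:exp} for every $P$ and $dV$. Indeed, it is a distribution on $\R_+$ by the Banach--Steinhaus theorem and induction on $j$. It is homogeneous of degree $n-j$, because dilating $\chi$ is the same as dilating $k$.

\section{Proof of Theorem~\ref{t:all}}

\subsection{A tensorial calculus for Toeplitz operators}
The operator $D$ is elliptic on $\Sigma$. On each bundle of $E$-valued tensors, let $D^{-1}$ be a microlocal parametrix near $\Sigma$. By (F1), it is an inverse modulo smoothing operators in any product that ends with $\Pi$.

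A \emph{word} is a composition of the \emph{letters} $\nabla_\alpha$, $\nabla_{\bar\alpha}$, $D^{\pm1}$ and smooth bundle maps. These letters have \emph{degree} $1$, $1$, $\pm2$ and $0$, and degrees add. A \emph{monomial} is an operator
\[
c\,\nabla^rD^l\Pi:=c_{\bar\alpha_1\dots\bar\alpha_r}\nabla_{\alpha_1}\cdots\nabla_{\alpha_r}D^l\Pi,\qquad r\geq0,\quad l\in\Z,
\]
with $c$ a smooth symmetric tensor. Its degree is $r+2l$. A \emph{series} is a formal sum of monomials of degree bounded above, with finitely many of each degree.

We say that an operator $S=S\Pi$ has degree $\leq m$ if it maps $H^{s+m/2}$ to $H^s$ for all $s\in\Z$. The sign $\sim$ means that the degree of the error tends to $-\infty$ as the sums are truncated later and later. Such relations are preserved by composition on the left with $\Pi$, $G$ or a word, and on the right with a Toeplitz operator.

An expansion is \emph{natural} if its coefficients are obtained from the given coefficients and the curvature tensors by covariant differentiation, tensor products and contractions, with constants depending only on $n$. We also require that the weight gained by a coefficient equal the degree lost by its term.

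\begin{lemma}\label{l:words}
Let $L$ be a word of degree $m$ that maps sections of $E$ to sections of $E$.

{\rm(i)} There is a natural expansion $\Pi L\Pi\sim\sum_{2l\leq m}\Pi f_lD^l\Pi$ with $f_l\in\cC^\infty(X)$.

{\rm(ii)} The operator $L\Pi$ has degree $\leq m$, and it has a natural expansion in monomials of degree $\leq m$.
\end{lemma}

\begin{proof}
We reorder letters by means of \eqref{e:comm}, the Leibniz rule and $[D^{-1},L']=-D^{-1}[D,L']D^{-1}$. The term $\delta_{\alpha\beta}D$ keeps the degree and removes two horizontal letters. Every other commutator term lowers the degree, raises the weight by the same amount, and creates no new horizontal letter. A word of degree $m'$ with at most $h$ horizontal letters is a pseudodifferential operator of order at most $(m'+h)/2$. So any reordering ends after finitely many steps, modulo pseudodifferential operators of any prescribed order.

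For (i), move each $\nabla_{\bar\alpha}$ to the right and each $\nabla_\alpha$ to the left. Then use $\nabla_{\bar\alpha}\Pi=0$ and its adjoint $\Pi\nabla_\alpha=0$.

For (ii), apply (i) to $L_s^*L_s$, where $L_s=D^sL$. This shows that $\Pi L_s^*L_s\Pi$ is a Toeplitz operator of order at most $m+2s$. Hence $\|D^sL\Pi u\|_0\leq C\|u\|_{s+m/2}$. Since $D^s$ is elliptic on $\Sigma$, the operator $L\Pi$ has degree $\leq m$. The expansion is obtained by moving each $\nabla_{\bar\alpha}$ to the right and arranging the other letters as in a monomial.
\end{proof}

\begin{lemma}\label{l:proj}
{\rm(i)} If a series $Z$ of degree $\leq m$ satisfies $\Pi Z\sim0$, then $Z\sim\Box S$ for a series $S$ of degree $\leq m-2$ that depends naturally on $Z$.

{\rm(ii)} If $M$ is a monomial of degree $m$, then $\Pi M$ has a natural expansion in monomials of degree $\leq m$. For $M=gD^l\Pi$, the part of degree $2l$ of this expansion is $M$.
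\end{lemma}

\begin{proof}
By \eqref{e:comm}, for all $r\geq0$,
\begin{equation}\label{e:number}
\Box\,c\nabla^rD^{l-1}\Pi\sim r\,c\nabla^rD^l\Pi+\text{monomials of degree}<r+2l .
\end{equation}

(i) By \eqref{e:number}, we can remove the monomials of degree $m$ with $r\geq1$ from $Z$ by subtracting a natural term $\Box S_0$. Since $\Pi\Box=0$, the remaining series is still annihilated by $\Pi$. Its part of degree $m$ is zero if $m$ is odd, and has the form $fD^{m/2}\Pi$ if $m$ is even. In the second case $\Pi fD^{m/2}\Pi$ has degree $\leq m-1$, so $f=0$ by (F2). Now repeat with $m-1$ in place of $m$.

(ii) If $r\geq1$, then \eqref{e:number} and $\Pi\Box=0$ give $\Pi M\sim\Pi S$, with $S$ natural and of lower degree. If $M=gD^l\Pi$, then $\Box M$ has degree $\leq2l+1$ by \eqref{e:number}. By (i), $\Box(M-S)\sim0$ for a natural series $S$ of degree $\leq2l-1$. By (F1), $(I-\Pi)(M-S)\sim0$, that is,
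\[
\Pi M\sim M-S+\Pi S .
\]
In both cases we repeat the argument with the monomials of $S$.
\end{proof}

\begin{lemma}\label{l:normal}
The expansion \eqref{e:normal} holds, and $v_1$ is real. For every $l\in\Z$, the operator $\Lambda^l$ has a natural expansion with leading part $D^l\Pi$.
\end{lemma}

\begin{proof}
For a real vector field $V$, the operator $P_V=-i(V+\frac12\dv V)$ has zero subprincipal symbol. Integration by parts and $\bar U\Pi=0$ give $\Pi U\Pi=-\Pi(\dv U)\Pi$. Therefore
\[
\Pi P_{U+\bar U}\Pi=-\Pi(\Im\dv U)\Pi .
\]

The principal symbol of $P'=P-P_\T-P_{U+\bar U}$ vanishes to second order on $\Sigma$. Microlocally near a point of $\Sigma$ we can therefore write
\[
P'=-\sum_{b,c}\nabla_bL_{bc}\nabla_c+L_0 ,
\]
where $b,c$ run over barred and unbarred indices. Here $L_{bc}=L_{cb}$ has order $-1$ and symbol $\frac12\partial_b\partial_cp(0)$ at $\xi$, and $L_0$ has order $0$. On $\Sigma$, the subprincipal symbol of the sum is a multiple of $\sum\sigma(L_{bc})\{\zeta_b,\zeta_c\}$, which vanishes by symmetry. So $\sigma(L_0)=\sigma_{\rm sub}(P)$ on $\Sigma$.

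Modulo Toeplitz operators of order $-1$, only the terms $-\nabla_{\bar\alpha}L_{\bar\alpha\beta}\nabla_\beta$ of the sum survive compression by $\Pi$. By \eqref{e:comm} they give $\Pi L_{\bar\alpha\alpha}D\Pi$, whose symbol is the middle term of $v$ in \eqref{e:v}. Hence $T_P-\Pi D\Pi$ is self-adjoint and of order $-1$. Repeated use of (F2) yields \eqref{e:normal}, with $v_1$ real.

By Lemma~\ref{l:proj}, $\Lambda$ and $\Pi D^{-1}\Pi$ have natural expansions with leading parts $D\Pi$ and $D^{-1}\Pi$. To expand a product $SS'$ of Toeplitz operators, we substitute the expansion of $S'$ for $\Pi$ in each monomial of $S$ and apply Lemma~\ref{l:words}. This treats the positive powers. It also gives $\Lambda\,\Pi D^{-1}\Pi=\Pi-S_0$, where $S_0$ has a natural expansion of negative degree. Then $\Lambda^{-1}\sim\Pi D^{-1}\Pi\sum_{q\geq0}S_0^q$, and the negative powers follow.
\end{proof}

\subsection{The recursion}
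By Lemma~\ref{l:normal} and descending induction on the degree, every series can be rewritten naturally as $S\sim\sum c_{r,l}\nabla^r\Lambda^l$. We attach to it the formal series in $\lambda^{-1}$
\[
\rho_S=\sum_{r,l}\lambda^l\,c_{r,l}\nabla^r\rho,\qquad\text{where}\quad\rho=\sum_{j\geq0}a_j\lambda^{n-j}.
\]

\begin{lemma}\label{l:diag}
Uniformly on $X$, and with the integral taken term by term,
\begin{equation}\label{e:diag}
\sum_a\chi(\lambda_a/k)\langle Su_a,u_a\rangle\sim\frac1{2\pi^{n+1}}\int\chi(\lambda/k)\rho_S\,d\lambda .
\end{equation}
If $S$ is a self-adjoint Toeplitz operator of order zero with an expansion in monomials, and $S_q=(\operatorname{ad}\Lambda)^qS$, then
\begin{equation}\label{e:adj}
\overline{\rho_S}=\sum_{q\geq0}\frac{(-\partial_\lambda)^q}{q!}\rho_{S_q}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla_{\bar\alpha}u_a=0$, we have $\langle\nabla^ru_a,u_a\rangle=\nabla^r\langle u_a,u_a\rangle$. So for $S=c\nabla^r\Lambda^l$, formula \eqref{e:diag} follows by differentiating \eqref{e:exp} with $t^l\chi(t)$ in place of $\chi$. By (F3) and the Sobolev embedding, an error of degree $\leq-2N$ contributes $O(k^{C-N})$, with $C$ depending only on $n$.

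For \eqref{e:adj}, take $\chi\geq0$, $\chi\neq0$, and put $S_{ab}=(Su_b\,|\,u_a)$. The left side of \eqref{e:diag} and its conjugate are, respectively,
\[
\sum_{a,b}\chi(\lambda_b/k)S_{ab}\langle u_a,u_b\rangle\qquad\text{and}\qquad\sum_{a,b}\chi(\lambda_a/k)S_{ab}\langle u_a,u_b\rangle .
\]
In the second sum, expand $\chi(\lambda_a/k)$ about $\lambda_b/k$ to order $N$, and use $(S_q)_{ab}=(\lambda_a-\lambda_b)^qS_{ab}$. Every $S_q$ is bounded by (F2), so $S_{ab}$ decays rapidly in $\lambda_a-\lambda_b$. The Taylor remainder vanishes unless $\min(\lambda_a,\lambda_b)=O(k)$. By (F3) it therefore contributes $O(k^{C-N})$. Now apply \eqref{e:diag} to $S_q$ and $\chi^{(q)}$, and integrate by parts in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}(i)]
Let $g$ be a real function and $S=\Pi g\Pi$. By Lemma~\ref{l:proj},
\[
\rho_S=g\rho+\lambda^{-1}\big(c_1\nabla\rho+c_0\rho\big)+\sum_{l\leq-2}\lambda^l\sum_rc_{r,l}\nabla^r\rho .
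\]
The coefficients are natural and linear in $g$. The coefficient $c_1$ has weight one, so it is a constant multiple of $g_{\bar\alpha}$.

Each $S_q$ has a natural expansion, and by Lemma~\ref{l:words} we can write it as $\sum\Pi f_lD^l\Pi$. Since $S_q$ has order zero, (F2) shows that $f_l=0$ for $l>0$, and that $f_0=-i\T g$ when $q=1$. By Lemma~\ref{l:proj}, $S_q$ thus has a natural expansion of degree $\leq0$, with leading part $f_0\Pi$.

The coefficient of $\lambda^{n-j-1}$ in \eqref{e:adj} now reads
\[
\overline{c_1\nabla a_j}-c_1\nabla a_j+\big(\bar c_0-c_0-i(n-j)\T g\big)a_j=\mathcal L_j(g;a_0,\dots,a_{j-1}).
\]
Here $\mathcal L_0=0$, and $\mathcal L_j$ is a natural expression, linear in $g$ and in $(a_0,\dots,a_{j-1})$. It has weight $2j+2$ if each $a_l$ is given weight $2l$. Taking $j=0$ shows that $\bar c_0-c_0=in\T g$. So the bracket equals $ij\,\T g$.

By the commutation rules, every covariant derivative of $g$ is a natural combination of symmetrized horizontal derivatives of the functions $\T^bg$, $b\geq0$. These can be prescribed freely at a point $x$. Choose $g=g_x$ so that $\T g(x)=1$ and all the others vanish at $x$. Then
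\begin{equation}\label{e:rec}
a_j(x)=\frac1{ij}\,\mathcal L_j(g_x;a_0,\dots,a_{j-1})(x),\qquad j\geq1 .
\end{equation}
The right side is a sum of complete contractions of weight $2j$ of curvature tensors, the functions $a_0,\dots,a_{j-1}$, and their derivatives. The assertion follows by induction.
\end{proof}

\subsection{The linear terms}
Let $P=D$. The operator $K=(I-\Pi)D\Pi$ measures the failure of $D$ to preserve CR functions. By Lemma~\ref{l:proj} it has a natural expansion of degree $\leq1$. Hence $\rho_K=\sum_{j\geq0}\kappa_j\lambda^{n-j}$, where $\kappa_j$ is an invariant of weight $2j+2$.

\begin{proposition}\label{p:K}
For $j\geq1$ we have the exact identity $\T a_j=-2\Im\kappa_j$. Moreover,
\begin{equation}\label{e:kappa}
\kappa_j\simeq\frac{(-1)^j}{j!}\prod_{l=1}^{j-1}(\Box_0+lD_0)\Big(\frac j{j+1}\,iA_{\bar\alpha\bar\beta,\alpha\beta}+B_{\bar\alpha,\alpha}\Big).
\end{equation}
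\end{proposition}

\begin{proof}
Since $Du_a=\lambda_au_a+Ku_a$, we have
\[
\T\langle u_a,u_a\rangle=2\Re\langle iDu_a,u_a\rangle=-2\Im\langle Ku_a,u_a\rangle .
\]
The first assertion follows from \eqref{e:diag}. We prove \eqref{e:kappa} in three steps. For series, $\simeq$ means that all coefficients of the difference are nonlinear. In a term that already contains a curvature factor, we may drop the curvature terms of \eqref{e:comm} and replace $D^l\Pi$ by $\Lambda^l$.

\emph{Step 1: a formula for $K$.} For $J=(\alpha_1,\dots,\alpha_l)$ put
\[
\nabla_J=\nabla_{\alpha_1}\cdots\nabla_{\alpha_l},\qquad A_{\bar J}=A_{\bar\alpha_1\bar\alpha_2,\bar\alpha_3\dots\bar\alpha_l},\qquad B_{\bar J}=B_{\bar\alpha_1,\bar\alpha_2\dots\bar\alpha_l}.
\]
By the Bianchi identities, $A_{\bar J}$ and $B_{\bar J}$ are symmetric modulo nonlinear terms. Define
\[
S_{\bar J}=\big(-iA_{\bar J\bar\beta}\nabla_\beta+i(l-1)A_{\bar J}D+B_{\bar J}\big)\Pi,\qquad
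K'=-\sum_{l\geq1}\frac1{l!}\sum_{|J|=l}\nabla_JD^{-l}S_{\bar J}.
\]
The $l$-th term of $K'$ has degree $\leq2-l$, and it is annihilated by $\Pi$.

By \eqref{e:comm}, $\nabla_{\bar\gamma}K=\nabla_{\bar\gamma}D\Pi=S_{\bar\gamma}$ and $\nabla_{\bar\gamma}S_{\bar J}\simeq S_{\bar J\bar\gamma}$. Put $X_l=\sum_{|J|=l}\nabla_JD^{-l}S_{\bar J\bar\gamma}$. Commuting $\nabla_{\bar\gamma}$ through $\nabla_J$ gives
\[
\nabla_{\bar\gamma}K'\simeq-\sum_{l\geq1}\frac1{l!}(X_l-lX_{l-1})=X_0=S_{\bar\gamma}.
\]
So $\Box(K-K')$ has an expansion with nonlinear coefficients. By Lemma~\ref{l:proj}(i), $\Box(K-K')\sim\Box S$, where $S$ also has nonlinear coefficients. Since $\Pi(K-K')\sim0$, (F1) gives $K-K'\sim(I-\Pi)S$. By Lemma~\ref{l:proj}(ii), $K\simeq K'$.

\emph{Step 2: restriction to the diagonal.} By Theorem~\ref{t:all}(i), every term of $\rho-\lambda^n$ contains a curvature factor. So only the monomials of $K'$ with $r=0$ contribute linear terms to $\rho_K$. Thus the first term of $S_{\bar J}$ drops out, and all of $\nabla_J$ falls on the coefficients. Expanding $D^{-l}$ binomially, we get
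\begin{equation}\label{e:rhoK}
\rho_K\simeq-\lambda^n\sum_{l\geq1}\frac{(\lambda+D_0)^{-l}}{l!}\big(i(l-1)\lambda\,d_l(A)+d_l(B)\big).
\end{equation}
Here $d_l(C)=\sum_{|J|=l}\nabla_JC_{\bar J}$ for $C=A,B$. Commuting $\nabla_{\bar\gamma}$ through $\nabla_J$ once more gives $\nabla_\gamma\nabla_{\bar\gamma}d_l\simeq d_{l+1}-lD_0d_l$, that is, $d_{l+1}\simeq-(\Box_0-lD_0)d_l$. Hence
\[
d_l(A)\simeq(-1)^l\prod_{r=2}^{l-1}(\Box_0-rD_0)\,d_2(A),\qquad
d_l(B)\simeq(-1)^{l-1}\prod_{r=1}^{l-1}(\Box_0-rD_0)\,d_1(B).
\]

\emph{Step 3: summation.} Treat $\Box_0$ and $D_0$ as commuting indeterminates. Put $q=\Box_0/D_0$, $x=D_0/\lambda$ and $y=x/(1+x)$. Then
\[
\frac{(-1)^l}{l!}(\lambda+D_0)^{-l}\prod_{r=0}^{l-1}(\Box_0-rD_0)=\binom ql(-y)^l .
\]
Summing the binomial series for $(1-y)^q=(1+x)^{-q}$ and its derivative turns \eqref{e:rhoK} into
\[
\lambda^{-n}\rho_K\simeq\frac{\lambda\big[(1+qx)(1+x)^{-q}-1\big]}{\Box_0(\Box_0-D_0)}\,i\,d_2(A)+\frac{(1+x)^{-q}-1}{\Box_0}\,d_1(B).
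\]
The coefficient of $x^j$ in $(1+x)^{-q}$ is $\frac{(-1)^j}{j!}q(q+1)\cdots(q+j-1)$. The coefficient of $x^{j+1}$ in $(1+qx)(1+x)^{-q}$ is $\frac{(-1)^jj}{(j+1)!}(q-1)q\cdots(q+j-1)$. This proves \eqref{e:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}(ii)]
We have $\Box_0+lD_0=\frac12\Delta_b+i(\frac n2-l)\T$. By \eqref{e:PQ} and \eqref{e:bianchi}, formula \eqref{e:kappa} becomes
\begin{equation}\label{e:kappa2}
\kappa_j\simeq\frac{(-1)^j}{j!}(\mathsf P_j+i\T\mathsf Q_j)\Big[\frac j{j+1}W+Y+\frac i2\T\Big(\frac j{j+1}R+F\Big)\Big].
\end{equation}
Let $e_j$ be the difference of the two sides of \eqref{e:lin}. Then $\T a_j=-2\Im\kappa_j$ says that $\T e_j\simeq0$. By Lemma~\ref{l:linear}(i), $e_j\simeq p_1R+p_2W+p_3F+p_4Y$. By Lemma~\ref{l:linear}(ii), the polynomials $\T p_i$ vanish. Hence so do the $p_i$, and $e_j\simeq0$.
\end{proof}

\section{Proofs of Theorem~\ref{t:low} and Theorem~\ref{t:index}}

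The following homogeneous example with nonzero torsion fixes the one remaining geometric constant.

\begin{example}\label{ex:tube}
Let $X=\{z=x-\frac i2e_0:\ x\in\R^{n+1}/2\pi\Z^{n+1},\ e_0\in S^n\}$. It embeds in $(\C^*)^{n+1}$. Take $\xi=e_0\cdot dx$, $dV=dV_\xi$ and $P=-i\T$.

Complete $e_0$ locally to an orthonormal frame $e_0,\dots,e_n$. Put $\theta^a=e_a\cdot dz$ for $1\leq a\leq n$, and $\eta_b^a=e_a\cdot de_b$. Then $\eta_0^a=i(\theta^a-\theta^{\bar a})$, and
\[
d\xi=i\theta^a\wedge\theta^{\bar a},\qquad d\theta^a=\theta^b\wedge(\eta_b^a-i\delta_{ab}\xi)-i\xi\wedge\theta^{\bar a}.
\]
So $\omega_b{}^a=\eta_b^a-i\delta_{ab}\xi$ and $A_{ab}=i\delta_{ab}$. The horizontal derivatives of $A$ vanish, and
\begin{equation}\label{e:Omega}
\Omega_b{}^a=(\theta^b-\theta^{\bar b})\wedge(\theta^a-\theta^{\bar a})+\delta_{ab}\,\theta^c\wedge\theta^{\bar c}.
\end{equation}
Therefore $R_{b\bar ac\bar d}=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}-\delta_{bc}\delta_{ad}$. This gives $|\Rm|^2=3n^2-2n$, $|\Ric|^2=n^3$ and $R=n^2$. Consequently
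\begin{equation}\label{e:tubeQ}
W=0,\qquad|A|^2=n,\qquad Q=\tfrac1{24}n(n-1)(3n^2-n+2).
\end{equation}

The functions $u_m=e^{im\cdot z}$, $m\in\Z^{n+1}$, form an orthogonal basis of $\mathcal H$. They are eigenfunctions of $T_P$, which commutes with translations. We have $|u_m|^2=e^{m\cdot e_0}$ and $-i\T u_m=(m\cdot e_0)u_m$. So the eigenvalue is $\lambda=\mu h'(\mu)/h(\mu)$, where $\mu=|m|$ and $h(\mu)=\int_{S^n}e^{m\cdot e_0}de_0$.

From $h''+nh'/\mu=h$ we get $\mu\lambda'+\lambda^2+(n-1)\lambda=\mu^2$. By Laplace's method, $\lambda$ is a classical symbol in $\mu$ with leading term $\mu$. The differential equation then gives
\[
\lambda=\mu-\frac n2+\frac{n(n-2)}{8\mu}+\cdots,\qquad
\frac{\mu^{n+1}}{n+1}=\frac{\lambda^{n+1}}{n+1}+\frac n2\lambda^n+\frac{n(n^2-n+2)}8\lambda^{n-1}+\cdots .
\]
By Poisson summation, $\Tr\chi_k(T_P)$ is a constant multiple of $\int\chi(\lambda/k)\mu^nd\mu$, modulo $O(k^{-\infty})$. The $a_j$ are constant by homogeneity, so $\rho=\mu^n\,d\mu/d\lambda$. In particular,
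\begin{equation}\label{e:tubea2}
a_2=\tfrac18n(n-1)(n^2-n+2).
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:low}]
An invariant of weight $2$ has no nonlinear terms and does not contain the $v_l$. So \eqref{e:a1} is the case $j=1$ of Theorem~\ref{t:all}.

In weight $4$, a nonlinear term is a product of two undifferentiated tensors of weight $2$. A complete contraction has as many barred as unbarred indices, so $A$ can only be paired with $\bar A$. Since $\mathsf P_2=s/2$ and $\mathsf Q_2=(n-2)/2$, Theorem~\ref{t:all} gives
\[
a_2=-\tfrac16\Delta_bR-\tfrac14\Delta_bF-(n-2)\big(\tfrac13W+\tfrac12Y\big)+Q'+c|A|^2+c'v_1 .
\]
Here $Q'$ is a universal quadratic form in $(\Rm,F_{\alpha\bar\beta})$, and $c,c'$ depend only on $n$.

To find $Q'$, let $L\to M$ be a positive line bundle with K\"ahler form $\omega=iR^L$, and let $\phi\in\cC^\infty(M)$. By \cite{Lu,W} and \cite[Theorem~0.1]{MM}, the Bergman function of $L^m$ with weight $e^{-\phi}$ and volume form $\omega^n/n!$ is
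\[
(2\pi)^{-n}\Big(m^n+\big(\tfrac12R+F\big)m^{n-1}+\big(\tfrac13R_{,\alpha\bar\alpha}+\tfrac12F_{,\alpha\bar\alpha}+Q\big)m^{n-2}+\cdots\Big),
\]
where $F_{\alpha\bar\beta}=\phi_{\alpha\bar\beta}$. On the circle bundle of $L^*$, with $P=-i\T$, the coefficients in the bracket are the $a_j$; see \cite[Example~1.7]{CHH}. There $A$, $B$ and $v_1$ vanish, so $Q'=Q$ on these examples. Now perturb the Fubini--Study metric on $\mathcal O(1)\to\C P^n$ and vary $\phi$. The values of $(\Rm,F_{\alpha\bar\beta})$ at a point then fill an open set of pairs consisting of a K\"ahler curvature tensor and a Hermitian form. Hence $Q'=Q$ identically.

To find $c$, compare \eqref{e:tubeQ} with \eqref{e:tubea2}. This gives $cn=-\frac1{12}n(n-1)(n-2)$.

To find $c'$, start from $P=D$ and replace $\Lambda$ by $\Lambda+\Lambda^{-1}$. This changes $v_1$ from $0$ to $1$ and leaves $D$ unchanged. It replaces $\chi(t)$ in \eqref{e:exp} by $\chi(t+k^{-2}t^{-1})=\chi(t)+k^{-2}t^{-1}\chi'(t)+O(k^{-4})$. Since $\int\chi'(t)t^{n-1}dt=-(n-1)\int\chi(t)t^{n-2}dt$, we get $c'=-(n-1)$.
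\end{proof}

From now on $dV=dV_\xi$ and $P=-i\T$. We need the conformal variation of the integrated coefficients.

\begin{lemma}\label{l:grad}
Let $\xi_\epsilon=e^{\epsilon\Upsilon}\xi$ with $\Upsilon\in\cC^\infty(X,\R)$. For $j\geq1$,
\[
\frac d{d\epsilon}\Big|_{\epsilon=0}\int_Xa_j(\xi_\epsilon)\,dV_{\xi_\epsilon}=(n+1-j)\int_X\Upsilon\big(a_j+\tfrac12\Delta_ba_{j-1}-n\Re\kappa_{j-1}\big)dV_\xi .
\]
\end{lemma}

\begin{proof}
For a CR function $u$, \eqref{e:comm} gives $-u_{\alpha\bar\alpha}=nDu$. With $|\partial_bu|^2=\sum|u_\alpha|^2$, it follows that
\[
n(Du\,|\,u)=\int_X|\partial_bu|^2dV_\xi,\qquad|\partial_bu|^2=n\Re(\bar uDu)-\tfrac12\Delta_b|u|^2 .
\]
So the eigenvalues for $\xi_\epsilon$ are those of the form $\frac1n\int e^{n\epsilon\Upsilon}|\partial_bu|^2dV_\xi$ relative to the form $\int e^{(n+1)\epsilon\Upsilon}|u|^2dV_\xi$. Both forms are analytic in $\epsilon$ on the fixed domain $\mathcal H\cap H^{1/2}$. By analytic perturbation theory \cite[Chapter~VII]{Kato}, the eigenvalues and eigenfunctions can be chosen analytic in $\epsilon$. At $\epsilon=0$,
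\begin{align*}
\dot\lambda_a&=\int_X\Upsilon\big(|\partial_bu_a|^2-(n+1)\lambda_a|u_a|^2\big)dV_\xi\\
&=-\int_X\Upsilon\big(\lambda_a|u_a|^2+\tfrac12\Delta_b|u_a|^2-n\Re(\bar u_aKu_a)\big)dV_\xi .
\end{align*}
Let $f_k(\epsilon)$ be the trace of $\chi_k(T_P)$ for $\xi_\epsilon$. By \eqref{e:diag} and integration by parts in $\lambda$,
\[
f_k'(0)\sim\frac1{2\pi^{n+1}}\int\chi(\lambda/k)\int_X\Upsilon\,\partial_\lambda\big(\lambda\rho+\tfrac12\Delta_b\rho-n\Re\rho_K\big)dV_\xi\,d\lambda .
\]
The coefficient of $\lambda^{n-j}$ in the inner integral is the right side of the claimed formula.

It remains to justify differentiating the expansion of $f_k$. The same computation expands $f_k'(\epsilon)$ for every $\epsilon$. By Theorem~\ref{t:all}(i), the coefficients of $f_k$ and $f_k'$ are smooth in $\epsilon$. Fix $N>j$. Then $k^{N-n-1}$ times the $N$-th remainder of $f_k'$ is continuous in $\epsilon$, and it is bounded in $k\in\mathbb N$ for each $\epsilon$. By Baire's theorem, it is uniformly bounded on some subinterval of any given interval. On that subinterval we may integrate the expansion of $f_k'$ and compare it with the expansion of $f_k$. So the formula holds for a dense set of $\epsilon$, and by continuity at $\epsilon=0$.
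\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:index}]
(i) Let $n\geq2$. We have $\mathrm{Td}_2(x)=\frac18(\operatorname{tr}x)^2-\frac1{24}\operatorname{tr}x^2$. The $(1,1)$ part of $\Omega$ contributes
\[
\tfrac18\big(R^2-|\Ric|^2\big)-\tfrac1{24}\big(|\Ric|^2-|\Rm|^2\big)=Q
\]
to $\td_2$. The torsion contributes a universal multiple of $|A|^2$, which we read off from Example~\ref{ex:tube}. The parts of \eqref{e:Omega} of types $(2,0)$ and $(0,2)$ are trace free. They contribute $2\sum_{a\neq b}(i\theta^a\wedge\theta^{\bar a})\wedge(i\theta^b\wedge\theta^{\bar b})$ to $\operatorname{tr}(i\Omega)^2$, and hence $-\frac1{12}n(n-1)$ to $\td_2$. Since $|A|^2=n$ in the example,
\[
\td_2=Q-\frac{n-1}{12}|A|^2 .
\]
This also holds for $n=1$, where both sides vanish. The terms $\Delta_bR$ and $W$ are divergences, so (i) follows from \eqref{e:a2}.

(ii) Suppose that $q$ exists. Rescaling $\xi$ by constants, we may assume that $q$ is homogeneous of degree $j$ in $(\Rm,A,\bar A)$. The conformal variation of $\int_Xq\,dV_\xi$ has the form $\int_X\Upsilon q'\,dV_\xi$. Every term of the invariant $q'$ has at least $j-1\geq2$ factors. Since $j\neq n+1$, Lemma~\ref{l:grad} gives
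\[
a_j+\tfrac12\Delta_ba_{j-1}-n\Re\kappa_{j-1}\simeq0
\]
for all $(X,\xi)$. Write the left side as $p_1R+p_2W$ modulo nonlinear terms. By \eqref{e:kappa2}, the contribution of $\kappa_{j-1}$ to $p_1$ is divisible by $\T$. So \eqref{e:lin} gives
\[
p_1(s,0)=(-1)^j\Big(\frac{j-1}{j!}-\frac j{(j+1)!}\Big)\Big(\frac s2\Big)^{j-1}=(-1)^j\,\frac{j^2-j-1}{(j+1)!}\Big(\frac s2\Big)^{j-1}.
\]
This is not zero, which contradicts Lemma~\ref{l:linear}(ii).

We can now go through all $j$.
\begin{itemize}
\item For $j=0,1$, the identity \eqref{e:RR} holds pointwise, since $\td_0=1$ and $\td_1=R/2$.
\item For $j=n+1$, take the Mellin transform of \eqref{e:exp} in $k$. It shows that $\frac1{2\pi^{n+1}}\int_Xa_{n+1}dV_\xi$ is the residue of $\Tr\Lambda^{-s}$ at $s=0$. This is the residual trace of $\Pi$, which vanishes on every compact contact manifold by \cite{B}. So \eqref{e:RR} holds.
\item For $j=2$, part (i) and Example~\ref{ex:tube} show that \eqref{e:RR} holds for all $(X,\xi)$ exactly when $n\in\{1,3\}$.
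\item For all other $j$, it fails by (ii) with $q=\td_j$.\qedhere
\end{itemize}
\end{proof}

\end{document}
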